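\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\pico}{\pi_{\mathrm{co}}}
\newcommand{\dco}{\delta_{\mathrm{co}}}
\newcommand{\eps}{\varepsilon}

\title{A short proof that $k$-graphs with zero codegree Tur\'an density are layered}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The codegree Tur\'an density $\pico(F)$ of a $k$-graph $F$ is the asymptotic threshold for the normalized minimum codegree that forces a copy of $F$. Yang, Fang and Chen proved that if $k\ge3$ and $F$ is a non-layered $k$-graph on $m$ vertices, then $\pico(F)\ge q^{-q}$, where $q=1+(k-1)+\cdots+(k-1)^m$. We give a short proof of the stronger bound
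\[
  \pico(F)\ge q^{-(q-1)/(k-1)}.
\]
As in their construction, the vertices of the host $k$-graph are colored by labelled trees. The new step is to prune these trees. The shapes that remain give a layered function of any small subgraph directly, with no merging of vertex classes and no auxiliary digraph.

\vskip 2mm
\noindent\textbf{Keywords.} Layered $k$-graph; codegree Tur\'an density; labelled tree
\end{abstract}

\section{Introduction}

Let $H$ be a $k$-uniform hypergraph, or $k$-graph, and let $1\le\ell\le k-1$. We write $\delta_\ell(H)$ for the largest integer $D$ such that each $\ell$-set of vertices lies in at least $D$ edges. For a $k$-graph $F$, let $\mathrm{ex}_\ell(n,F)$ be the maximum of $\delta_\ell(H)$ over the $n$-vertex $k$-graphs $H$ with no copy of $F$. The \emph{$\ell$-degree Tur\'an density} of $F$ is
\[
  \pi_\ell(F)=\lim_{n\to\infty}\frac{\mathrm{ex}_\ell(n,F)}{\binom{n}{k-\ell}}.
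\]
For $\ell=k-1$ we speak of the \emph{minimum codegree} $\dco(H)$ and the \emph{codegree Tur\'an density} $\pico(F)$. The limit was shown to exist by Mubayi and Zhao~\cite{MZ} for $\ell=k-1$, and by Lo and Markstr\"om~\cite{LM} in general. Double counting gives $\pi_\ell(F)\ge\pico(F)$ for every $\ell$.

The density $\pi_1$ is the classical Tur\'an density, and by a theorem of Erd\H{o}s~\cite{Erdos} it vanishes exactly on the $k$-partite $k$-graphs. The codegree Tur\'an density vanishes more often. For example, Piga, Sales and Sch\"ulke~\cite{PSS} proved that it is zero for every tight $3$-uniform cycle of length at least five with one edge deleted. To describe when this happens, Ding, Lamaison, Liu, Wang and Yang~\cite{DLLWY} introduced layered $3$-graphs. We use the definition for $k$-graphs given in~\cite{YFC}.

A map $f:V(F)\to\mathbb N$ is a \emph{layered function} of $F$ if the following hold.
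\begin{itemize}
\setlength{\itemsep}{1pt}
\item[(A1)] On each edge, $f$ attains its maximum at only one vertex.
\item[(A2)] Any two edges on which $f$ has the same maximum carry the same multiset of $f$-values.
\end{itemize}
If such a map exists, then $F$ is \emph{layered}. The definition in~\cite{DLLWY} has a third condition, which does not change the class of layered $3$-graphs; see~\cite[Proposition~1]{YFC}.

It was proved in~\cite{DLLWY} that a layered $3$-graph has zero codegree Tur\'an density if and only if it has zero uniform Tur\'an density. The same authors conjectured that every non-layered $3$-graph has positive codegree Tur\'an density. This was confirmed independently by King, Piga, Sales and Sch\"ulke~\cite{KPSS} and by Yang, Fang and Chen~\cite{YFC}, who obtained an explicit bound in every uniformity. Put
\[
  q_{k,m}=1+(k-1)+\cdots+(k-1)^m=\frac{(k-1)^{m+1}-1}{k-2}.
\]

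\begin{theorem}[Yang, Fang and Chen~\cite{YFC}]\label{thm:known}
For $k\ge3$, every non-layered $k$-graph $F$ on $m$ vertices satisfies $\pico(F)\ge q_{k,m}^{-q_{k,m}}$.
\end{theorem}

The proof in~\cite{YFC} colors the vertices of a host $k$-graph by labelled trees. To show that a small subgraph is layered, it repeatedly merges classes of vertices while shortening the trees, proves that a quotient digraph is acyclic, and takes a topological ordering. Yang~\cite{Yang} adapted this argument to palettes. Lin and Zhou~\cite{LZ} extended the construction in order to characterize the $k$-graphs with $\pi_\ell(F)=0$. In place of merging, they find a depth at which the classification by truncated trees stabilizes, and they then also prove that an auxiliary digraph is acyclic.

In this paper, we replace all of these steps by a single identity, Lemma~\ref{lem:prune} below. The argument is self-contained and also divides the exponent by more than $k-1$.

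\begin{theorem}\label{thm:main}
For $k\ge3$, every non-layered $k$-graph $F$ on $m$ vertices satisfies
\[
  \pico(F)\ge q_{k,m}^{-q_{k,m-1}}>q_{k,m}^{-q_{k,m}}.
\]
\end{theorem}

As $\pi_\ell(F)\ge\pico(F)$, we recover the following consequence, also from~\cite{YFC}.

\begin{corollary}
Let $k\ge3$. A $k$-graph $F$ with $\pi_\ell(F)=0$ for some $1\le\ell\le k-1$ is layered.
\end{corollary}

The idea of the proof is as follows. In each edge of the host, one tree is obtained by hanging the other $k-1$ trees below a root with a new label and discarding the bottom level. This loss of a level is what the earlier proofs have to control. Given $m$ vertices, we keep only those paths from the root whose labels are distinct and occur among the $m$ root labels. Such paths are too short to be affected by the loss. Hence, in each edge, one pruned tree consists \emph{exactly} of a root and the other $k-1$ pruned trees. It is therefore larger than they are, which gives (A1), and it determines them, which gives (A2).

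The host $k$-graph is that of Yang, Fang and Chen~\cite{YFC} with small changes: our trees are one level shorter, their labellings are unrestricted, and their branches are ordered, as in~\cite{LZ,Yang}. Truncated terms are used in a similar spirit to build finite models in database theory; see, for example,~\cite{BGO}. Our contribution is the pruning argument.

\section{Labelled \texorpdfstring{$(k-1)$}{(k-1)}-ary trees and their prunings}\label{sec:trees}

Fix $m\ge k\ge3$, and write $d=k-1$, $q=q_{k,m}$ and $[r]=\{1,\ldots,r\}$. Let $T$ be the set of words of length at most $m-1$ over the alphabet $[d]$. We view $T$ as a $d$-ary tree rooted at the empty word $\eps$, in which the path from the root to $w$ consists of the prefixes of $w$. Note that $|T|=q_{k,m-1}$ and $q=d|T|+1$.

Let $\mathcal C$ be the set of all maps $A:T\to[q]$, which we call \emph{labelled trees}. For $A_1,\ldots,A_d,C\in\mathcal C$, write $(A_1,\ldots,A_d)\to C$ if
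\begin{itemize}
\setlength{\itemsep}{1pt}
\item[(B1)] $C(iw)=A_i(w)$ whenever $i\in[d]$ and $iw\in T$, and
\item[(B2)] the root label $C(\eps)$ is not a value of any of $A_1,\ldots,A_d$.
\end{itemize}
For any $A_1,\ldots,A_d\in\mathcal C$ such a tree $C$ exists. Indeed, (B1) prescribes $C$ away from the root, and a label satisfying (B2) is available because $A_1,\ldots,A_d$ take at most $d|T|<q$ values in total.

For $A\in\mathcal C$ and $w\in T$, let $A[w]$ be the sequence of the $|w|+1$ labels that $A$ places on the path from the root to $w$. For $U\subseteq[q]$, the \emph{pruning} of $A$ to $U$ is
\[
  S_U(A)=\{w\in T:\text{ the terms of $A[w]$ are distinct and belong to $U$}\}.
\]
This is just a subset of $T$; the labels are forgotten.

\begin{lemma}\label{lem:prune}
Suppose that $(A_1,\ldots,A_d)\to C$, that $C(\eps)\in U$, and that $|U|\le m$. Then
\begin{equation}\label{eq:prune}
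  S_U(C)=\{\eps\}\cup\{iw: i\in[d],\ w\in S_U(A_i)\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma=C(\eps)$. Since $\gamma\in U$, we have $\eps\in S_U(C)$. Now let $i\in[d]$ and $w\in T$. We show that $iw\in S_U(C)$ if and only if $w\in S_U(A_i)$. By (B2), $\gamma$ does not occur in $A_i[w]$.

If $|w|\le m-2$, then by (B1) the sequence $C[iw]$ is $\gamma$ followed by $A_i[w]$. So its terms are distinct elements of $U$ exactly when those of $A_i[w]$ are.

If $|w|=m-1$, then $iw\notin S_U(C)$ because $iw\notin T$. Also $w\notin S_U(A_i)$, because the $m$ terms of $A_i[w]$ cannot be distinct elements of $U\setminus\{\gamma\}$, a set of size at most $m-1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For $n\ge|\mathcal C|$, take a set $V$ of $n$ vertices and a coloring $\chi:V\to\mathcal C$ that uses every color at least $\lfloor n/|\mathcal C|\rfloor$ times. Let $H_n$ be the $k$-graph on $V$ whose edges are the $k$-sets that can be listed as $x_1,\ldots,x_d,z$ with
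\begin{equation}\label{eq:edge}
  (\chi(x_1),\ldots,\chi(x_d))\to\chi(z).
\end{equation}

\begin{lemma}\label{lem:layered}
Every subgraph $G$ of $H_n$ with at most $m$ vertices is layered.
\end{lemma}

\begin{proof}
Let $U=\{\chi(v)(\eps):v\in V(G)\}$ be the set of root labels of the vertices of $G$, so that $|U|\le m$. Put $S(v)=S_U(\chi(v))$ for $v\in V(G)$. Number the subsets of $T$ by $1,\ldots,2^{|T|}$ in order of nondecreasing size, and let $f(v)$ be the number given to $S(v)$.

Consider an edge of $G$, listed as in~\eqref{eq:edge}. By Lemma~\ref{lem:prune},
\[
  |S(z)|=1+\sum_{i=1}^d|S(x_i)|
  \qquad\text{and}\qquad
  S(x_i)=\{w: iw\in S(z)\}\quad\text{for each } i\in[d].
\]
The first equality gives $f(z)>f(x_i)$ for every $i$, so (A1) holds and the maximum on the edge is $f(z)$. This maximum determines $S(z)$, and hence, by the second equality, it determines $f(x_1),\ldots,f(x_d)$. So (A2) holds.
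\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:main}]
A non-layered $k$-graph $F$ has an edge, so $m\ge k$. By Lemma~\ref{lem:layered}, $H_n$ contains no copy of $F$.

Given distinct vertices $x_1,\ldots,x_d$ of $H_n$, choose $C\in\mathcal C$ with $(\chi(x_1),\ldots,\chi(x_d))\to C$. By (B2), none of them has color $C$, so every vertex of color $C$ completes them to an edge. Thus $\dco(H_n)\ge\lfloor n/|\mathcal C|\rfloor$. Letting $n\to\infty$, we obtain
\[
  \pico(F)\ge\frac1{|\mathcal C|}=q^{-|T|}=q_{k,m}^{-q_{k,m-1}}.\qedhere
\]
\end{proof}

\section{Concluding remarks}

The proof uses nothing about $F$ except its order and the fact that it is not layered. The bound in Theorem~\ref{thm:main} therefore remains valid when all non-layered $k$-graphs on at most $m$ vertices are forbidden at once. These are the only small $k$-graphs that the construction avoids.

\begin{proposition}
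Let $n\ge m|\mathcal C|$. A $k$-graph $G$ on at most $m$ vertices is isomorphic to a subgraph of $H_n$ if and only if it is layered.
\end{proposition}

\begin{proof}
One direction is Lemma~\ref{lem:layered}. For the other, let $f$ be a layered function of $G$. We choose a tree $C_j\in\mathcal C$ for each value $j$ of $f$, in increasing order of $j$. If $j$ is the maximum of $f$ on some edge, then by (A1) and (A2) all such edges carry one multiset $\{j_1,\ldots,j_d,j\}$ with $j_1,\ldots,j_d<j$, and we choose $C_j$ so that $(C_{j_1},\ldots,C_{j_d})\to C_j$. Otherwise we choose $C_j$ arbitrarily. Each color is used at least $m$ times, so we can map $V(G)$ injectively into $V$, sending each $v$ to a vertex of color $C_{f(v)}$. The image of every edge can then be listed as in~\eqref{eq:edge}.
\end{proof}

\end{document}
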